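# Optimal High-Dimensional Quantum Steering with a Given Number of Settings

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how strongly $N$ measurement settings can steer a $d$-dimensional system. Let $\tau\ge1$ solve $\tau-1-\ln\tau=N\ln d/d$. As $d\to\infty$, uniformly in $N$, the largest violation ratio of a steering inequality with positive operators is $(1+o(1))N/\tau$. The maximum ranges over all states and all POVMs, and the majorization inequality of Yang and Qiao attains it with random bases. This solves their measurement optimization problem asymptotically: the best majorization threshold for isotropic states is $(1+o(1))\tau/N$. It also gives the least generalized incompatibility robustness of $N$ measurements in dimension $d$, where earlier bounds differed by an unbounded factor.

## Introduction

Alice steers Bob when the conditional states created by her measurements admit no local hidden state (LHS) model [1]. With all projective measurements available, the isotropic state is steerable exactly above the visibility $w_c=(\sum_{k=1}^d1/k-1)/(d-1)\sim\ln d/d$ [1,2]. An experiment has finitely many settings, so one needs to know what $N$ of them can achieve.

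Yang and Qiao [3] derived majorization inequalities for any $N$ bases. Their isotropic threshold is governed by an uncertainty constant $\Omega_N$. They posed the problem of minimizing $\Omega_N$ and explored it numerically for qutrits. For mutually unbiased bases (MUBs), their analytic thresholds and the related bounds of [4,5] do not fall below order $d^{-1/2}$. Random bases, whose majorization bounds were studied in [6], give better guarantees. Bluhm, Lancien and Nechita [7] reached visibility $(135\ln d-1)/(d-1)$ with $N\ge2d$ of them.

The known limits on arbitrary measurements are much weaker. Cloning bounds the violation ratio by $N(d+1)/(2N+d-1)$ [8,9], and sum-of-squares methods improve on this [10]. For $d$-outcome measurements, Designolle and Farkas [11] conjecture that these methods converge to the bound $N/\lambda_{N,d}$. Here $\lambda_{N,d}\le(1+\sqrt{N/d})^2$ is a rescaled Laguerre zero [12]. At $N=2d$, all these upper bounds are of order $d$, whereas the constructions give order $d/\ln d$.

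In this paper we close that gap and find the leading constant for every $N$. The main step is a converse that covers arbitrary states, POVMs and positive steering functionals. We first fix notation, then state the theorem, and then apply it.

## Results

### Preliminaries

An assemblage on $\mathbb C^d$ is a family $\sigma_{a|x}\ge0$, $x=1,\dots,N$, such that $\sum_a\sigma_{a|x}=\rho$ is a state independent of $x$. The number of outcomes is finite but arbitrary. Suppose that
$$F_{a|x}\ge0,\qquad \sum_xF_{a_x|x}\le\mathbb 1\quad\text{for all }(a_1,\dots,a_N).\tag{1}$$
Then every LHS assemblage obeys $Q:=\sum_{a,x}\mathrm{Tr}[F_{a|x}\sigma_{a|x}]\le1$. Let $V(N,d)$ be the supremum of $Q$ over all assemblages and all $F$ satisfying (1). Thus $V-1$ is the largest steering robustness [13], and trivially $V\le N$.

Given $N$ orthonormal bases $\mathcal B=\{|e_{a|x}\rangle\}$, let $\Omega_L(\mathcal B)$ be the largest norm of a sum of $L$ of their $Nd$ projectors. The majorization criterion of [3] detects the isotropic state of visibility $w$ when
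$$w>w^*(\mathcal B)=\frac{\Omega_N-N/d}{N-N/d}.\tag{2}$$
Other values of $L$ give nothing more, since Lorenz curves are concave and the isotropic one is piecewise linear with its only corner at $L=N$.

Taking $F_{a|x}=|e_{a|x}\rangle\langle e_{a|x}|/\Omega_N$ and $\sigma_{a|x}=|e_{a|x}\rangle\langle e_{a|x}|/d$ gives
$$V(N,d)\ge N/\Omega_N(\mathcal B).\tag{3}$$

Put $I(t)=t-1-\ln t$ for $t\ge1$ and $I(t)=0$ for $t<1$. Let $\tau:[0,\infty)\to[1,\infty)$ be its inverse. It is increasing and concave, with $\tau(0)=1$ and $\tau(c)\sim c$ as $c\to\infty$. Moreover,
$$1+c\le\tau(c)\le2+2c,\qquad \tau(sc)\ge s\,\tau(c)\quad(0\le s\le1).\tag{4}$$

### Optimal steering with $N$ settings

The first bound holds in every finite dimension. It is proved in Supplementary Note 2.

**Lemma 1.** *Let $0<\beta<1$ and $r>0$. With probability at least $1-e^{-r}$, $N$ independent Haar-random bases satisfy*
$$\Omega_N\le\frac1\beta\,\tau\!\left(\frac Nd\ln\frac{ed}{1-\beta}+\frac rd\right).\tag{5}$$
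*Some choice of bases satisfies (5) with $r=0$.*

Our main result shows that no state, measurement or functional satisfying (1) yields an asymptotically larger violation. It is proved in Supplementary Note 1.

**Theorem 1.** *Let $c=N\ln d/d$. As $d\to\infty$, uniformly in $N\ge1$,*
$$V(N,d)=(1+o(1))\frac{N}{\tau(c)},\qquad \min_{\mathcal B}\Omega_N(\mathcal B)=(1+o(1))\,\tau(c).\tag{6}$$

The violation is therefore asymptotic to $N$ for $N\ll d/\ln d$ and to $d/\ln d$ for $N\gg d/\ln d$. Equation (6) describes the whole crossover.

### Applications

*Isotropic states.* Since $N/d\le\tau(c)/\ln d$, Eqs. (2) and (6) give
$$\min_{\mathcal B}w^*(\mathcal B)=(1+o(1))\frac{\tau(c)}N=(1+o(1))\frac{\tau(c)}c\,w_c .$$
The optimized majorization threshold is thus asymptotic to $w_c$ if and only if $N\ln d/d\to\infty$. In particular, $o(d)$ settings suffice. Reaching $2w_c$ takes about $2.68\,d/\ln d$ settings.

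For $N=d+1$, the threshold is $(1+o(1))\ln d/d$, compared with the MUB bound $1/\sqrt{d+1}$ of [3]. As a finite example, take $d=1024$, $N=1025$ and $\beta=0.9$. Lemma 1 gives $\Omega_N<15.5$ and $w^*<0.0142$, while the MUB bound is about $0.0312$.

*Most incompatible measurements.* The generalized robustness $\eta^{\mathrm g}$ of POVMs $M_{a|x}$ is the largest $\eta$ for which some joint POVM has marginals dominating $\eta M_{a|x}$ [8]. Its infimum over $N$ POVMs on $\mathbb C^d$ is $1/V(N,d)$ (see Methods). Hence
$$\inf\eta^{\mathrm g}=(1+o(1))\,\tau(c)/N .$$
For this measure, random bases are maximally incompatible including the leading constant. At $N=d$, the infimum exceeds the Laguerre value $\lambda_{N,d}/N$ by a factor of at least $(\frac14-o(1))\ln d$. This is consistent with the conjecture of [11], which fixes the number of outcomes and leaves the dimension free.

*Schmidt number.* A state of Schmidt number at most $k$ produces mixtures of assemblages supported on $k$-dimensional subspaces, so it has $Q\le V(N,k)$ [9,14]. The functional used in (3) takes a value of at least $wN/\Omega_N$ on the isotropic state. For $d\ge k\to\infty$, optimal bases therefore certify a Schmidt number above $k$ once
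$$w>(1+o(1))\frac{\tau(N\ln d/d)}{\tau(N\ln k/k)}.$$
If $k=d^{1-o(1)}$ and $N\gg d/\ln d$, this reads $w>(1+o(1))k/d$. It matches the true Schmidt-number threshold $(kd-1)/(d^2-1)$ [15], even though Alice's device is untrusted.

*Werner states.* In the parametrization $\eta\in[0,1]$ of [1,3], the critical value for projective measurements is $1-1/d$; see [16] for POVMs. The analytic MUB bounds of [3] detect nothing for $d>2$. A separate, elementary argument in Supplementary Note 3 shows that at least $d$ settings are necessary. It also shows that, for $0<\epsilon<1$, any $N>32\,d\,\epsilon^{-2}\ln(9d/\epsilon)$ suffices to detect all $\eta\ge1-(1-\epsilon)/d$.

## Discussion

With suitable bases, a single majorization inequality achieves asymptotically the largest steering robustness allowed by $N$ settings and dimension $d$. General POVMs and non-maximally entangled states bring no gain at leading order.

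The result has three limitations. The converse is asymptotic, so it does not identify optimal qutrit settings. The optimal bases are random rather than explicit. Finally, the optimality statements concern steering robustness, generalized incompatibility robustness and majorization thresholds. We do not construct an LHS model for isotropic states below $\tau(c)/N$, so a different kind of witness might tolerate more white noise in the crossover regime.

## Methods

The converse builds a hidden state in rounds. Each round selects outcomes for one group of settings, favouring outcomes that correlate with the part of the hidden state already built. The tools are classical Riesz products and a truncated second moment, and the martingale reweighting is in the spirit of stochastic localization [17]. The union bound behind Lemma 1 parallels restricted-isometry estimates for Gaussian matrices [18].

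### Measurement form of $V$

Every assemblage has the form $\sigma_{a|x}=\rho^{1/2}M_{a|x}\rho^{1/2}$ for POVMs $M_{a|x}$ on $\mathbb C^d$. Substituting $X_{a|x}=\rho^{1/2}F_{a|x}\rho^{1/2}$, which is reversible on the support of $\rho$, gives
$$V(N,d)=\sup_M\ \max\Big\{\sum_{a,x}\mathrm{Tr}[X_{a|x}M_{a|x}]:\ X_{a|x}\ge0,\ \sum_xX_{a_x|x}\le\rho,\ \mathrm{Tr}\rho=1\Big\}.$$
The inner maximum is the dual semidefinite program for $1/\eta^{\mathrm g}(M)$ [8].

### Reweighting by a Riesz product

Call a probability measure $\mu$ on unit vectors $\theta\in\mathbb R^D$ isotropic if $\int\theta\theta^T d\mu=\mathbb 1/D$. Let $Z=\sum_kz_k$, where the $z_k$ are independent, centred, finitely valued vectors with
$$\sum_k\mathbb E z_kz_k^T=\mathbb 1,\qquad |z_k|\le J.$$
Fix $\lambda\ge0$ and $0<\xi<1/4$, and let $\chi(u)=\max(-\xi,\min(\xi,u))$. For a unit vector $\theta$, define
$$f_k(\theta)=\chi(\lambda\langle\theta,z_k\rangle)-\mathbb E\chi(\lambda\langle\theta,z_k\rangle),\qquad W(\theta)=\prod_k(1+f_k(\theta)).$$
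Let $\mathbf 1_k(\theta)$ indicate the event $\lambda|\langle\theta,z_k\rangle|>\xi$. For isotropic $\mu$ and every value of $z_k$, Markov's inequality gives
$$\int\mathbf 1_k\,d\mu\le p:=\frac{\lambda^2J^2}{\xi^2D}.\tag{7}$$

**Lemma 2.**

1. *$W>0$, $\mathbb EW=1$, and $\mathbb EW^{1+s}\le\exp\frac{s(1+s)\lambda^2}{2(1-2\xi)}$ for $0\le s\le1$.*
2. *$\mathbb E[W(\theta)W(\theta')]\le e^{\kappa(\theta,\theta')}$, where $\kappa=\sum_k\mathbb E[f_k(\theta)f_k(\theta')]$. For every $\theta$ and isotropic $\mu$, $\int\kappa^2\,d\mu(\theta')\le2\lambda^4(1/D+p)$.*
3. *$\mathbb E[W(\theta)Z]=\lambda\theta-r(\theta)$, where for every $v$,*
$$\langle v,r(\theta)\rangle^2\le\lambda^2\sum_k\mathbb E[\langle v,z_k\rangle^2\mathbf 1_k(\theta)]\le\lambda^2|v|^2.$$

*Proof.* The $f_k$ are independent and centred, with $|f_k|\le2\xi$ and $\sum_k\mathbb Ef_k^2\le\lambda^2$. Part 1 follows from the Taylor bound
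$$(1+f)^{1+s}\le1+(1+s)f+\frac{s(1+s)f^2}{2(1-2\xi)}.$$

Put $\varphi(u)=u-\chi(u)$. Then $|\varphi(u)|\le|u|$, and $\varphi$ vanishes on $[-\xi,\xi]$. Independence gives $\mathbb E[WZ]=\sum_k\mathbb E[f_kz_k]=\lambda\theta-r$, with $r=\sum_k\mathbb E[\varphi(\lambda\langle\theta,z_k\rangle)z_k]$. Cauchy–Schwarz proves part 3.

For part 2, independence and $1+u\le e^u$ give the first claim. Next write
$$\kappa=\lambda\langle\theta',v\rangle-\sum_k\mathbb E[f_k(\theta)\varphi(\lambda\langle\theta',z_k\rangle)],\qquad v=\sum_k\mathbb E[f_k(\theta)z_k].$$
Cauchy–Schwarz gives $|v|\le\lambda$. It also bounds the square of the subtracted sum by $\lambda^2\sum_k\mathbb E[f_k(\theta)^2\mathbf 1_k(\theta')]$. Integrate over $\theta'$ and use (7). ∎

### Weights of the rounds

For $y=(y_0,\dots,y_R)$, write $\bar y_j=(\sum_{i<j}y_i^2)^{1/2}$.

**Lemma 3.** *For $h>0$ and $R\ge1$, there is a unit vector $y$ with positive entries such that $t_R=\sum_{j=1}^R(y_j+\sqrt h\,\bar y_j)^2$ satisfies $I(t_R)\ge(R-1)h-\sqrt h$.*

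*Proof.* Start from $y=(1)$ and $t_0=0$. Let $t_{j+1}$ be the top eigenvalue of
$$\begin{pmatrix}t_j+h&\sqrt h\\ \sqrt h&1\end{pmatrix},$$
with positive unit eigenvector $(u,v)$. Replacing $y$ by $(uy,v)$ changes the sum from $t_j$ to $u^2t_j+(v+\sqrt h\,u)^2=t_{j+1}$.

We have $t_1=1+h$, and the characteristic equation reads $t_{j+1}-t_j=h/I'(t_{j+1})$. For $j\ge1$, convexity gives
$$I(t_{j+1})-I(t_j)\ge h\frac{I'(t_j)}{I'(t_{j+1})}\ge h\left(1+\ln\frac{I'(t_j)}{I'(t_{j+1})}\right).$$
Sum over $1\le j<R$, using $I'(t_R)<1$ and $-\ln I'(t_1)=\ln(1+1/h)\le h^{-1/2}$. ∎

## Supplementary Note 1: Proof of Theorem 1

Write $\ell=\ln d$. Lemma 1 with $\beta=1-1/\ell$, together with (4), gives $\min\Omega_N\le(1+o(1))\tau(c)$ uniformly in $N$. By (3), it remains to prove
$$V(N,d)\le(1+o(1))N/\tau(c).\tag{S1}$$

Fix $c_0>0$, $\delta\in(0,1)$ and an integer $R\ge1$. Until the last step, assume $c\ge c_0$. The symbol $\varepsilon$ denotes a bound $O(d^{-\gamma})$ with $\gamma>0$. It may change between occurrences, and so absorbs powers of $\ell$. All implied constants, and $\gamma$, depend only on $c_0,\delta,R$.

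### Reduction to a nearly flat marginal

Take an assemblage and a functional satisfying (1). Let $P$ project onto the eigenvalues of $\rho$ above $\ell^2/d$, so that $\mathrm{Tr}P\le d/\ell^2$. Then
$$\sum_{a,x}\mathrm{Tr}[F_{a|x}P\sigma_{a|x}P]\le\sum_x\max_a\mathrm{Tr}[PF_{a|x}]\le d/\ell^2.$$
Put $Y=d(\mathbb 1-P)\rho$ and $G_{a|x}=Y^{1/2}F_{a|x}Y^{1/2}$. The map $X\mapsto(\sum_{a,x}\mathrm{Tr}[F_{a|x}X\sigma_{a|x}X^\dagger])^{1/2}$ is a seminorm. Hence
$$\sqrt Q\le\sqrt{Q'}+\sqrt d/\ell,\qquad Q'=\frac1d\sum_{a,x}\mathrm{Tr}[G_{a|x}M_{a|x}].\tag{S2}$$
For every choice of outcomes,
$$\sum_xG_{a_x|x}\le Y,\qquad\|Y\|\le\ell^2,\qquad\mathrm{Tr}Y\le d.\tag{S3}$$

Identify $\mathbb C^d$ with $\mathbb R^D$, where $D=2d$ and $\langle u,v\rangle=\mathrm{Re}\langle u|v\rangle$. Diagonalize $M_{a|x}=\sum_l\alpha_{al}|v_{al}\rangle\langle v_{al}|$. Let $\mu_x$ give probability $\alpha_{al}/(4d)$ to each *label* $\omega=(a,l,\phi)$, with $\phi\in\{\pm1,\pm i\}$. To this label attach
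$$\theta=\phi v_{al},\qquad G=G_{a|x},\qquad b=G\theta.$$
Under $\mu_x$, the vector $\theta$ is isotropic and $b$ has mean zero. Also $Q'=\sum_x\int\langle\theta,b\rangle\,d\mu_x$.

Let $B_x=\max_a\|G_{a|x}\|$ and $g_x(v)=\max_a\langle v,G_{a|x}v\rangle$. Positivity and (S3) give, for labels of setting $x$,
$$|b|\le B_x\le\ell^2,\quad\sum_xB_x\le d,\quad\langle b,v\rangle^2\le B_xg_x(v),\quad\sum_xg_x(v)\le\ell^2|v|^2.\tag{S4}$$

### Construction of the hidden vector

Set
$$n=\lceil N/R\rceil,\quad\Lambda^2=2(1-\delta)\ell,\quad h=\Lambda^2n/D,\quad m=d^{1-\delta/2},\quad\xi=\delta/12,\quad J=2\ell^4.$$
Take $y$ from Lemma 3, and define
$$\lambda_{ij}=\Lambda y_i/\bar y_j\quad(i<j),\qquad K_j=y_j\sqrt{D/n}+\Lambda\bar y_j .$$
Then $\sum_{i<j}\lambda_{ij}^2=\Lambda^2$ and $\sum_{i<j}y_i\lambda_{ij}=\Lambda\bar y_j$. Moreover $\sum_{j=1}^RK_j^2=Dt_R/n$, and $K_j=O(\sqrt\ell)$ because $c\ge c_0$.

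Split the settings into groups $S_1,\dots,S_R$ of size at most $n$, and put $S_0=\emptyset$. Let $Q_j$ be the contribution of $S_j$ to $Q'$. Averaging over cyclic relabellings of $S_1,\dots,S_R$, we may assume
$$\sum_{j=1}^RK_j^2Q_j\ge\frac{Dt_R}{nR}Q'.\tag{S5}$$

Rounds $j=0,\dots,R$ produce vectors $Z_j$. Conditionally on the earlier rounds, each $Z_j$ is a sum of the type in Lemma 2. In round $j$, let $W_{ij},\kappa_{ij},r_{ij}$ be the objects of that lemma for the summands of $Z_i$, $i<j$, with parameter $\lambda_{ij}$. Note that $\kappa_{ij}$ and $r_{ij}$ are determined before round $i$. Suppressing the index $j$, put
$$T(\theta)=\prod_{i<j}W_{ij}(\theta),\qquad\tilde T=\min(T,m).$$

For each $x\in S_j$, let $u_x=\int\tilde T\,d\mu_x$ and define the probability density
$$\pi_x=\frac{\tilde T}{\max(u_x,1)}+(1-u_x)_+ .$$
It satisfies $\int|\pi_x-\tilde T|\,d\mu_x=|u_x-1|$. Draw labels $\omega_x$ independently from $\pi_x\mu_x$. Let $\bar b_x$ be the conditional mean of $b(\omega_x)$, and let $A_j$ be the sum of the conditional covariance matrices of these vectors.

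Define $Z_j$ as the sum of the vectors
$$(A_j+\ell^{-4})^{-1/2}\big(b(\omega_x)-\bar b_x\big)\quad(x\in S_j),\qquad \pm\ell^{-2}(A_j+\ell^{-4})^{-1/2}e_k\quad(k=1,\dots,D).$$
Here $e_k$ is the standard basis of $\mathbb R^D$, and the signs are fresh, independent and fair. These summands are conditionally independent and centred. Their norms are at most $J$, and their covariances sum to $\mathbb 1$, as required.

The hidden vector is $\zeta=\sum_{i=0}^Ry_iZ_i$. The $Z_i$ are martingale differences, so
$$\mathbb E\zeta\zeta^T=\mathbb 1.\tag{S6}$$

### Estimates for the reweighted measures

Fix $j\ge1$. Iterating Lemma 2(1) gives, for every unit $\theta$,
$$\mathbb ET=1,\qquad\mathbb ET^2\le d^4,\qquad\mathbb ET^{1+\xi}\le d^{\xi(1-2\delta/3)}.$$
The last bound uses $(1+\xi)/(1-2\xi)\le1+\delta/3$. Therefore
$$\mathbb E(T-\tilde T)\le m^{-\xi}\,\mathbb ET^{1+\xi}\le d^{-\delta^2/72}.\tag{S7}$$

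Let $\Gamma(\theta,\theta')=\mathbb E[(\tilde T(\theta)-1)(\tilde T(\theta')-1)]$. We claim that for every unit $\theta$ and every setting $x$,
$$\int\Gamma(\theta,\theta')_+\,d\mu_x(\theta')\le\varepsilon.\tag{S8}$$
Let $\mathcal E$ be the event that $\kappa_{ij}(\theta,\theta')\le d^{-\delta/8}$ for all $i<j$. Conditioning on one round at a time, Lemma 2(2) gives
$$\mathbb E[T(\theta)T(\theta')\mathbf 1_{\mathcal E}]\le\exp(Rd^{-\delta/8}).$$
For every realization of the process, the same lemma and Markov's inequality show that $\mathcal E$ fails on a set of $\theta'$ of measure $O(\ell^{11}d^{-1+\delta/4})$. Using $\tilde T(\theta')\le m$ and $\mathbb E\tilde T(\theta)\le1$, we obtain
$$\int\mathbb E[\tilde T(\theta)\tilde T(\theta')\mathbf 1_{\mathcal E^c}]\,d\mu_x(\theta')=O(\ell^{11}d^{-\delta/4}).$$
These two bounds and (S7) prove (S8).

For $x\in S_j$, we have $\iint\Gamma\,d\mu_xd\mu_x=\mathbb E(u_x-1)^2\ge0$. Thus (S7) and (S8) imply
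$$\iint|\Gamma|\,d\mu_xd\mu_x\le\varepsilon,\qquad\mathbb E|u_x-1|\le\varepsilon,\qquad\mathbb E\int|\pi_x-T|\,d\mu_x\le\varepsilon.\tag{S9}$$

### Correlation with the current round

In this subsection and the next, sums over settings run over $S_j$. Put $A^0=\sum_x\int bb^Td\mu_x$. Then
$$A_j-A^0=\underbrace{\sum_x\int bb^T(\tilde T-1)\,d\mu_x}_{\Delta}+\sum_x\int bb^T(\pi_x-\tilde T)\,d\mu_x-\sum_x\bar b_x\bar b_x^T .$$
We show that each term has expected trace norm at most $\varepsilon d$.

For the first term, (S4) and (S8) bound the Hilbert–Schmidt norm:
$$\mathbb E\|\Delta\|_2^2=\sum_{x,x'}\iint\langle b,b'\rangle^2\,\Gamma\,d\mu_xd\mu_{x'}\le\varepsilon\sum_x\int\sum_{x'}B_{x'}g_{x'}(b)\,d\mu_x\le\varepsilon\ell^4\sum_xB_x^2\le\varepsilon d.$$
Now use $\|\Delta\|_1\le\sqrt D\|\Delta\|_2$. The second term contributes at most $\sum_xB_x^2\,\mathbb E|u_x-1|\le\varepsilon d$.

For the third term, $\int b\,d\mu_x=0$ gives
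$$\bar b_x=\int b(\tilde T-1)\,d\mu_x+\int b(\pi_x-\tilde T)\,d\mu_x.$$
The first integral has mean square at most $B_x^2\iint|\Gamma|$. So (S9) yields $\mathbb E|\bar b_x|\le\varepsilon B_x$. Since $|\bar b_x|\le B_x$, we get $\sum_x\mathbb E|\bar b_x|^2\le\varepsilon d$.

The Powers–Størmer inequality $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$ for $A,B\ge0$ [19] now gives
$$\mathbb E\,\mathrm{Tr}\sqrt{A_j}\ge\mathrm{Tr}\sqrt{A^0}-\varepsilon d.$$
With inverses taken on the range of $A^0$, Cauchy–Schwarz and isotropy give
$$Q_j^2\le\Big(\sum_x\int\langle b,(A^0)^{-1/2}b\rangle d\mu_x\Big)\Big(\sum_x\int\langle\theta,(A^0)^{1/2}\theta\rangle d\mu_x\Big)\le\frac nD\big(\mathrm{Tr}\sqrt{A^0}\big)^2.$$
Finally, $a/\sqrt{a+\ell^{-4}}\ge\sqrt a-\ell^{-2}$ for $a\ge0$. Therefore
$$\sum_x\mathbb E\langle b(\omega_x),Z_j\rangle=\mathbb E\,\mathrm{Tr}\big[A_j(A_j+\ell^{-4})^{-1/2}\big]\ge\sqrt{D/n}\,Q_j-O(d/\ell^2).\tag{S10}$$

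### Correlation with the other rounds

For $i>j$, we have $\mathbb E\langle b(\omega_x),Z_i\rangle=0$. For $i<j$, this expectation equals $\mathbb E\int\langle b,Z_i\rangle\pi_x\,d\mu_x$.

Replacing $\pi_x$ by $T$ changes the latter by at most $\varepsilon B_x$. Indeed, where $|\langle b,Z_i\rangle|\le J\ell^2B_x$, this follows from (S9). For each fixed label and large $d$, Bernstein's inequality bounds the probability of the opposite event by $2e^{-\ell^2}$. On that event, apply Hölder's inequality with exponents $2,4,4$, using
$$|\pi_x-T|\le T+1,\qquad\mathbb ET^2\le d^4,\qquad\mathbb E\langle b,Z_i\rangle^4\le(3+J^2)B_x^4.$$

Every factor of $T$ has conditional mean one, so Lemma 2(3) gives
$$\mathbb E[T(\theta)Z_i]=\lambda_{ij}\theta-\mathbb E[T(\theta)r_{ij}(\theta)].$$
By (S7) and $|r_{ij}|\le\Lambda$, replacing $T$ by $\tilde T$ in the last term changes its inner product with $b$ by at most $\varepsilon B_x$.

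Let $H_x=\sum_k\mathbb Eg_x(z_k)$, where the $z_k$ are the summands of $Z_i$. By (S4), $\sum_xH_x\le\ell^2D$. Lemma 2(3), (7) and (S4) imply
$$\mathbb E\int\tilde T\,\langle b,r_{ij}\rangle^2d\mu_x\le m\Lambda^2p\,B_xH_x\le\varepsilon B_xH_x,$$
because $mp=O(\ell^9d^{-\delta/2})$. Since $\mathbb Eu_x\le1$, two applications of Cauchy–Schwarz give
$$\sum_x\mathbb E\int\tilde T\,|\langle b,r_{ij}\rangle|\,d\mu_x\le\sum_x\sqrt{\varepsilon B_xH_x}\le\varepsilon d.$$
Collecting the errors and using $\sum_xB_x\le d$, we conclude that
$$\sum_x\mathbb E\langle b(\omega_x),Z_i\rangle\ge\lambda_{ij}Q_j-\varepsilon d\qquad(i<j).\tag{S11}$$

### Completion of the proof

Equations (S10) and (S11) give
$$\sum_{x\in S_j}\mathbb E\langle b(\omega_x),\zeta\rangle\ge K_jQ_j-O(d/\ell^2).$$
By (S9) and $\mathbb ET=1$, also $\sum_{x\in S_j}\mathbb E\langle\theta(\omega_x),b(\omega_x)\rangle\le Q_j+\varepsilon d$. Positivity of $G$, applied to $\zeta-K_j\theta$, yields
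$$\langle\zeta,G\zeta\rangle\ge2K_j\langle b,\zeta\rangle-K_j^2\langle\theta,b\rangle.$$

The labels $\omega_x$ select one outcome for each setting, so (S3) applies. As a real operator, $Y$ has trace at most $D$. Using (S6), $K_j=O(\sqrt\ell)$ and (S5), we find
$$D\ge\mathbb E\langle\zeta,Y\zeta\rangle\ge\sum_{x=1}^N\mathbb E\langle\zeta,G(\omega_x)\zeta\rangle\ge\sum_jK_j^2Q_j-o(d)\ge\frac{Dt_R}{nR}Q'-o(d).$$
Since $nR=(1+o(1))N$, it follows that $Q'\le(1+o(1))N/t_R$.

We have $Rh\ge(1-\delta)c$. Take $R$ large enough that
$$s=(1-\delta)\Big(1-\frac1R-\frac1{\sqrt{R(1-\delta)c_0}}\Big)>0.$$
Lemma 3 and (4) then give $t_R\ge\tau(sc)\ge s\,\tau(c)$. By (4), $N/\tau(c)\ge c_0d/((2+2c_0)\ell)$, so the term $\sqrt d/\ell$ in (S2) is negligible. Thus $V\le(1+o(1))N/(s\,\tau(c))$, uniformly for $c\ge c_0$.

For $c<c_0$, we have $V\le N\le\tau(c_0)N/\tau(c)$. Altogether,
$$\limsup_{d\to\infty}\ \sup_N\frac{V(N,d)\,\tau(c)}N\le\max\{1/s,\ \tau(c_0)\}.$$
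Let $R\to\infty$, then $\delta\to0$, then $c_0\to0$. This proves (S1) and the theorem. ∎

## Supplementary Note 2: The upper bound on $\Omega_N$

We prove Lemma 1. Let $A\ge0$, and let $\psi$ be a uniformly random unit vector in $\mathbb C^d$. The average of $|\psi\rangle\langle\psi|^{\otimes k}$ is the normalized projector onto the symmetric subspace. Therefore
$$\mathbb E_\psi\langle\psi|A|\psi\rangle^k\ge\|A\|^k\Big/\binom{d+k-1}{k}.$$
Put $t=\beta\|A\|$. If $t>1$, keep only the term $k=\lceil d(t-1)\rceil$ of the exponential series:
$$\ln\mathbb E_\psi e^{\beta d\langle\psi|A|\psi\rangle}\ge\sum_{j=0}^{k-1}\ln\frac t{1+j/d}\ge\int_0^{d(t-1)}\ln\frac t{1+u/d}\,du=dI(t).$$
For $t\le1$, the resulting bound is trivial.

For fixed $\psi$, the outcome distribution $q$ in a Haar-random basis has the law of $(E_1,\dots,E_d)/\sum_aE_a$, with independent mean-one exponentials $E_a$. The sum is independent of $q$, so $d\,q_a=\mathbb E[E_a\mid q]$. Let $A$ be the sum of the projectors at $N$ fixed positions among the $Nd$. Jensen's inequality and independence of the bases give
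$$\mathbb E_{\mathcal B}\,e^{\beta d\langle\psi|A|\psi\rangle}\le(1-\beta)^{-N}.$$
There are $\binom{Nd}N\le(ed)^N$ choices of positions, so
$$\mathbb E_{\mathcal B}\,e^{dI(\beta\Omega_N)}\le\left(\frac{ed}{1-\beta}\right)^N.$$
Markov's inequality proves (5). Some realization is at most the mean, which gives the case $r=0$. ∎

## Supplementary Note 3: Werner states

*Necessity.* We use the symmetric-extension argument of [20]. The Werner state with $\eta=1$ is the two-particle marginal of the totally antisymmetric state of $d$ qudits. For $N\le d-1$, measure each setting on a different particle and leave one particle to Bob. This gives an LHS model for arbitrary POVMs. Mixing with the maximally mixed state covers all $\eta\in[0,1]$.

*Sufficiency.* When both parties use the same bases, their outcomes agree with probability $(1-\eta)/d$ [3]. In an LHS model, the average agreement probability is at least $\min_\psi f(\psi)^2$, where
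$$f(\psi)^2=\frac1N\sum_xX_x,\qquad X_x=\min_a|\langle e_{a|x}|\psi\rangle|^2.$$

For fixed $\psi$ and Haar-random bases, $\Pr(X_x>u)=(1-du)_+^{d-1}$. Thus $\mathbb EX_x=d^{-2}$ and $\mathbb EX_x^2\le2d^{-4}$. A Chernoff bound, using $e^{-u}\le1-u+u^2/2$ for $u\ge0$, gives
$$\Pr\big[f(\psi)^2\le(1-\epsilon/2)/d^2\big]\le e^{-N\epsilon^2/16}.$$

The function $f$ is 1-Lipschitz, and the unit sphere has an $\epsilon/(4d)$-net with at most $(9d/\epsilon)^{2d}$ points. If $N>32\,d\,\epsilon^{-2}\ln(9d/\epsilon)$, a union bound yields bases with
$$\min_\psi f(\psi)^2>\frac{(\sqrt{1-\epsilon/2}-\epsilon/4)^2}{d^2}\ge\frac{1-\epsilon}{d^2}.$$
These bases detect every $\eta\ge1-(1-\epsilon)/d$. ∎

## References

1. H. M. Wiseman, S. J. Jones and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007).
2. M. L. Almeida, S. Pironio, J. Barrett, G. Tóth and A. Acín, Phys. Rev. Lett. **99**, 040403 (2007).
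3. M.-C. Yang and C.-F. Qiao, *Witness High-Dimensional Quantum Steering via Majorization Lattice*, arXiv:2507.20950.
4. M. Marciniak, A. Rutkowski, Z. Yin, M. Horodecki and R. Horodecki, Phys. Rev. Lett. **115**, 170401 (2015).
5. S. Designolle, P. Skrzypczyk, F. Fröwis and N. Brunner, Phys. Rev. Lett. **122**, 050402 (2019).
6. R. Adamczak, R. Latała, Z. Puchała and K. Życzkowski, J. Math. Phys. **57**, 032204 (2016).
7. A. Bluhm, C. Lancien and I. Nechita, *Random measurements are almost maximally incompatible*, arXiv:2507.20600.
8. S. Designolle, M. Farkas and J. Kaniewski, New J. Phys. **21**, 113053 (2019).
9. S. Designolle, *Robust genuine high-dimensional steering with many measurements*, arXiv:2110.14435.
10. S. Designolle, New J. Phys. **28**, 064509 (2026), arXiv:2509.10381.
11. S. Designolle and M. Farkas, *k-fold unbiased measurements and maximal incompatibility*, arXiv:2609.20728.
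12. A. W. Marcus, D. A. Spielman and N. Srivastava, Ann. Math. **182**, 327 (2015).
13. M. Piani and J. Watrous, Phys. Rev. Lett. **114**, 060404 (2015).
14. S. Designolle et al., Phys. Rev. Lett. **126**, 200404 (2021).
15. B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301 (2000).
16. Y.-X. Zhang and J.-L. Chen, *Exact POVM Steering Bound for High-Dimensional Werner States*, arXiv:2612.03902.
17. R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).
18. J. D. Blanchard, C. Cartis and J. Tanner, SIAM Rev. **53**, 105 (2011).
19. R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).
20. B. M. Terhal, A. C. Doherty and D. Schwab, Phys. Rev. Lett. **90**, 157903 (2003).
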